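\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[left=2.6cm,right=2.6cm,top=2.8cm,bottom=2.8cm]{geometry}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\W}{W^{s,p}_0(\Omega)}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{definition}[lemma]{Definition}
\numberwithin{equation}{section}

\title[A short proof for nonlocal singular problems]{A short proof of existence
and uniqueness for nonlocal singular problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the existence and uniqueness theorems
of Canino, Montoro, Sciunzi and Squassina for $(-\Delta)^s_p\,u=f/u^\gamma$, in
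the full range of parameters. Uniqueness comes from one explicit test function,
with no auxiliary obstacle problem. Existence needs neither a fixed point
theorem nor any regularity theory.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix $1<p<\infty$, $0<s<1$, $\gamma>0$ and a bounded domain $\Omega\subset\R^N$
with smooth boundary, where $N>sp$. Given a measurable $f\geq0$, this note
concerns the problem
\begin{equation}\label{prob}
\begin{cases}
(-\Delta)^s_p\,u=f(x)\,u^{-\gamma} & \text{in $\Omega$},\\
u>0 & \text{in $\Omega$},\\
u=0 & \text{in $\Omega^c:=\R^N\setminus\Omega$}.
\end{cases}
\end{equation}
The fractional $p$-Laplacian $(-\Delta)^s_p$ acts on test functions through the
form
\[
\E(u,\varphi):=\int_{\R^{2N}}J(Du)\,D\varphi\,d\mu,
\]
where
\[
J(t):=|t|^{p-2}t,\qquad Du(x,y):=u(x)-u(y),\qquad
d\mu:=\frac{dx\,dy}{|x-y|^{N+sp}}.
\]
Its energy space is $\W:=\{u\in W^{s,p}(\R^N):u=0\text{ a.e.\ in }\Omega^c\}$,
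with norm $[u]:=\|Du\|_{L^p(\mu)}$. Existence and uniqueness for \eqref{prob}
were proved by Canino, Montoro, Sciunzi and Squassina \cite{CMSS}. Our purpose
is to obtain both results by simpler arguments.

For the Laplacian, the classical theory is due to Crandall, Rabinowitz and
Tartar \cite{CRT}, and integrable data were treated by Boccardo and Orsina
\cite{BO}. The fractional case with $p=2$ was studied in \cite{BDMP}. As Lazer
and McKenna showed \cite{LM}, the energy of a solution can be infinite when
$\gamma$ is large. One therefore asks only for locally finite energy, and
imposes the boundary condition separately.

\begin{definition}\label{def:sol}
Let $0\leq u\in W^{s,p}_{\rm loc}(\Omega)\cap L^{p-1}(\Omega)$ be extended by
zero to $\Omega^c$, and let $fu^{-\gamma}\in L^1_{\rm loc}(\Omega)$, the product
being zero where $f=0$. We call $u$ a \emph{subsolution} of \eqref{prob} if
\begin{equation}\label{weak}
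\E(u,\varphi)\leq\int_\Omega fu^{-\gamma}\varphi\,dx
\qquad\text{for all $0\leq\varphi\in C^\infty_c(\Omega)$},
\end{equation}
and a \emph{supersolution} if the reverse inequality holds. We call $u$ a
\emph{weak solution} if $u>0$ a.e.\ in $\Omega$ and equality holds for all
$\varphi\in C^\infty_c(\Omega)$.
\end{definition}

Throughout the paper we write
\[
q:=\max\Big\{1,\frac{\gamma+p-1}{p}\Big\},\qquad p^*_s:=\frac{Np}{N-sp}.
\]
In \cite{CMSS} the condition $u^q\in\W$ is part of the definition of a solution.
Here it appears in the statements. The first is \cite[Theorem 1.2]{CMSS}.

\begin{theorem}[Existence]\label{thm:ex}
Let $f\geq0$ and $f\not\equiv0$. Suppose that either
\[
0<\gamma\leq1\quad\text{and}\quad f\in L^m(\Omega),\qquad
m:=\frac{Np}{N(p-1)+sp+\gamma(N-sp)},
\]
or $\gamma>1$ and $f\in L^1(\Omega)$. Then \eqref{prob} has a weak solution $u$
with $u^q\in\W$, and $\operatorname{ess\,inf}_Ku>0$ for every compact
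$K\subset\Omega$. In particular, $u\in\W$ when $\gamma\leq1$.
\end{theorem}

The hypothesis $f\not\equiv0$ is tacit in \cite{CMSS}. It is necessary, as
Theorem~\ref{thm:comp} with $v=0$ shows.

Like \cite{CMSS}, we use the monotone approximation and the energy estimates of
\cite{BO}. The proof in \cite{CMSS} also relies on Schauder's theorem, an
$L^\infty$ estimate, the strong minimum principle of \cite{BF}, the global
H\"older regularity theorem of \cite{IMS} and, for $\gamma>1$, a separate limit
argument based on Vitali's theorem. Three changes remove these tools. First, we
cut off the nonlinearity at large values as well as near zero, so that the
approximate solutions are minimizers and are bounded by construction. Second, we
get the interior lower bound from a barrier. It is a known nonlocal device that
distant mass keeps a supersolution above a small barrier \cite{IMS,DPQ}. We
average over translates of the barrier, and so need to know nothing about its
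continuity or its positivity set. Third, the weak convergence argument used in
\cite{CMSS} for $\gamma\leq1$ is applied, after localization, to every $\gamma$.

For uniqueness we use the boundary condition of \cite{CD,CMSS}.

\begin{definition}\label{def:bdry}
A function $u\geq0$ vanishing in $\Omega^c$ satisfies $u=0$ on $\partial\Omega$
if $(u-\e)^+\in\W$ for each $\e>0$.
\end{definition}

The next statement combines \cite[Theorems 1.4 and 1.6]{CMSS}.

\begin{theorem}[Uniqueness]\label{thm:un}
Let $\gamma>0$ and $0\leq f\in L^1(\Omega)$. Among the functions $u$ which
satisfy either $u=0$ on $\partial\Omega$ or $u^q\in\W$, problem \eqref{prob} has
at most one weak solution.
\end{theorem}

The second boundary condition is a special case of the first.

\begin{proposition}\label{prop:bdry}
If $u\geq0$ and $u^q\in\W$, then $u=0$ on $\partial\Omega$.
\end{proposition}

\begin{proof}
We have $(u-\e)^+=\Psi(u^q)$, where $\Psi(t):=(t^{1/q}-\e)^+$ is Lipschitz on
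$[0,\infty)$ and $\Psi(0)=0$.
\end{proof}

To compare a subsolution $u$ with a supersolution $v$, one would like to test
with $(u-v-\e)^+$. However, this function need not have compact support, and the
energy of $v$ is not controlled near $\partial\Omega$. The method of Canino and
Degiovanni \cite{CD}, refined in \cite{CS} and followed in \cite{CMSS}, replaces
$v$ by the solution of a truncated obstacle problem. Most of the work then goes
into showing that this auxiliary function is a supersolution. The later
comparison principles for nonlocal quasilinear singular problems with infinite
energy that we know of descend from this method; see \cite{AGW,GB} and the
references in \cite{GB}. We instead test both inequalities directly with
\[
\big(\min\{(u-\e)^+,\varphi_j\}-v\big)^+,\qquad
\text{where } C^\infty_c(\Omega)\ni\varphi_j\to(u-\e)^+ .
\]
Localizing by a minimum with $\varphi_j$ is standard. It occurs in \cite{CMSS}
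and in uniqueness proofs for solutions of finite energy \cite{DO,OP}. The point
here is to take the minimum \emph{before} subtracting $v$. The error then has a
pointwise bound, \eqref{key} below, in which $v$ does not appear. We have not
found this observation in the literature.

As in \cite{CMSS}, uniqueness has the following consequence.

\begin{theorem}[Symmetry]\label{thm:sym}
Let $u$ be a weak solution as in Theorem~\ref{thm:un}. Every isometry of $\R^N$
that preserves $\Omega$ and $f$ also preserves $u$.
\end{theorem}

\section{Approximations}

Apart from basic real analysis, we use only the following facts about $\W$.
\begin{itemize}
\item We have $\|u\|_{L^{p^*_s}(\Omega)}\leq C[u]$ on $\W$, and the embedding of
$\W$ in $L^p(\Omega)$ is compact \cite[Theorems 6.5 and 7.1]{DPV}.
\item The space $C^\infty_c(\Omega)$ is dense in $\W$ \cite[Theorem 6]{FSV}.
\end{itemize}

We also record an elementary observation (compare \cite[Lemma 9]{LL}). Let $u,v$
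be real functions and $\phi:=(u-v)^+$. If $D\phi(x,y)>0$, then
$\phi(x)=u(x)-v(x)>0$, while $\phi(y)\geq u(y)-v(y)$. Thus
\begin{equation}\label{plus}
D\phi\leq Du-Dv\qquad\text{wherever $D\phi>0$}.
\end{equation}
Since $J$ is odd and increasing, and $x$ and $y$ may be exchanged, it follows
that
\begin{equation}\label{sign}
\big(J(Du)-J(Dv)\big)D\phi\geq0\qquad\text{in $\R^{2N}$}.
\end{equation}

In this section and the next, $0\leq f\in L^1(\Omega)$ and $f\not\equiv0$. For
$n\geq1$ put
\[
g_n(t):=\min\{t^{-\gamma},(n-t)^+\}\quad\text{if $t>0$},\qquad
g_n(t):=n\quad\text{if $t\leq0$}.
\]
Each $g_n$ is continuous and nonincreasing, takes values in $[0,n]$, and
vanishes on $[n,\infty)$. Moreover $g_n\leq g_{n+1}$.

\begin{proposition}\label{prop:approx}
For each $n\geq1$ there is $u_n\in\W$ such that $0\leq u_n\leq n$,
$u_n\not\equiv0$ and
\begin{equation}\label{Pn}\tag{$\mathcal P_n$}
\E(u_n,\varphi)=\int_\Omega f\,g_n(u_n)\,\varphi\,dx
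\qquad\text{for all $\varphi\in\W\cap L^\infty(\Omega)$}.
\end{equation}
\end{proposition}

\begin{proof}
Let $G_n(t):=\int_0^tg_n$ and consider
\[
I(u):=\frac1p[u]^p-\int_\Omega f\,G_n(u)\,dx,\qquad u\in\W\cap L^\infty(\Omega).
\]
The function $G_n$ is nondecreasing, and is constant on $[n,\infty)$. Hence
replacing $u$ by $\min\{u^+,n\}$ does not increase $I$, and there is a
minimizing sequence with values in $[0,n]$. It is bounded in $\W$ because
$G_n\leq n^2$, so a subsequence converges a.e. The limit $u_n$ is a minimizer,
by Fatou's lemma and dominated convergence. Since $g_n$ is bounded and
continuous, we can differentiate $I(u_n+t\varphi)$ at $t=0$, which gives
\eqref{Pn}. The zero function does not satisfy \eqref{Pn}, because $g_n(0)>0$
and $f\not\equiv0$.
\end{proof}

\begin{lemma}[Monotonicity]\label{lem:mon}
We have $u_n\leq u_{n+1}$ a.e.
\end{lemma}

\begin{proof}
Let $\phi:=(u_n-u_{n+1})^+$. Where $\phi>0$ we have
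$g_n(u_n)\leq g_{n+1}(u_{n+1})$, so $\E(u_n,\phi)-\E(u_{n+1},\phi)\leq0$. By
\eqref{sign}, the integrand of this difference is nonnegative, hence zero a.e.
On $\Omega\times\Omega^c$ it equals
$\big(u_n(x)^{p-1}-u_{n+1}(x)^{p-1}\big)\phi(x)$. Therefore $\phi=0$.
\end{proof}

\begin{lemma}[Positivity]\label{lem:pos}
For each compact $K\subset\Omega$ there is $\sigma_K>0$ such that
$u_n\geq\sigma_K$ a.e.\ in $K$, for all $n$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:mon} it is enough to consider $u_1$. Choose $r>0$ with
$2r<\operatorname{dist}(K,\partial\Omega)$, and let $K_r$ be the open
$r$-neighbourhood of $K$. Apply Proposition~\ref{prop:approx} on the ball
$B_r=B_r(0)$, with datum $1$ and $n=1$. This gives $\eta\in W^{s,p}_0(B_r)$ such
that $0\leq\eta\leq1$, $\eta\not\equiv0$ and
\[
\E(\eta,\varphi)\leq\int_{B_r}\varphi\,dx
\qquad\text{for all bounded $0\leq\varphi\in W^{s,p}_0(B_r)$}.
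\]
Choose $\lambda>0$ such that $A:=\{x\in\Omega:u_1(x)\geq2\lambda\}$ has positive
measure. For $0<\delta<\lambda$ and $\xi\in K_r$, set
\[
b:=\delta\,\eta(\cdot-\xi),\qquad
\phi:=(b-u_1)^+\in W^{s,p}_0(B_r(\xi))\subset\W .
\]
If $\phi(x)>0$ and $y\in A$, then $u_1(x)<\delta$ and $\phi(y)=0$. At such a
point $(x,y)$ we thus have $Db\geq-\delta$, $Du_1\leq-\lambda$ and
$D\phi=\phi(x)$. Using $\E(u_1,\phi)\geq0$, and discarding all other points by
\eqref{sign}, we obtain
\[
\delta^{p-1}\int_\Omega\phi\,dx\;\geq\;\E(b,\phi)-\E(u_1,\phi)\;\geq\;
\frac{(\lambda^{p-1}-\delta^{p-1})\,|A|}{(\operatorname{diam}\Omega)^{N+sp}}
\int_\Omega\phi\,dx .
\]
Fix $\delta$, independent of $\xi$, so small that the fraction exceeds
$\delta^{p-1}$. Then $\phi=0$, that is, $u_1\geq\delta\,\eta(\cdot-\xi)$ a.e.,
for every $\xi\in K_r$. By Fubini's theorem, for a.e.\ $x\in K$ we may average
this inequality over $\xi\in B_r(x)\subset K_r$. The result is
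\[
u_1(x)\geq\frac{\delta}{|B_r|}\int_{B_r}\eta\,dy=:\sigma_K>0.\qedhere
\]
\end{proof}

\section{Existence of solutions}

Let $u$ be the pointwise limit of the nondecreasing sequence $\{u_n\}$. The next
lemma reduces Theorem~\ref{thm:ex} to a single estimate.

\begin{lemma}\label{lem:lim}
If $\sup_n[u_n^q]<\infty$, then $u$ has all the properties stated in
Theorem~\ref{thm:ex}.
\end{lemma}

\begin{proof}
The Sobolev inequality and Fatou's lemma give $u^q\in\W$. In particular $u$ is
finite a.e.\ and $u\in L^p(\Omega)\subset L^{p-1}(\Omega)$. Let $K\subset\Omega$
be compact, and set $Q:=(K\times\R^N)\cup(\R^N\times K)$. By
Lemma~\ref{lem:pos}, $u\geq u_n\geq\sigma_K$ a.e.\ in $K$. Since
$a^q-b^q\geq a^{q-1}(a-b)$ for $a\geq b\geq0$, we get
\[
|Du_n|\leq\sigma_K^{1-q}\,|D(u_n^q)|\qquad\text{a.e.\ in $Q$}.
\]
Hence $\{Du_n\}$ is bounded in $L^p(Q,\mu)$, and $u\in W^{s,p}_{\rm loc}(\Omega)$
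by Fatou's lemma. The sequence $\{J(Du_n)\}$ is bounded in $L^{p/(p-1)}(Q,\mu)$
and converges a.e.\ to $J(Du)$, so it converges weakly to $J(Du)$.

If $\varphi\in C^\infty_c(\Omega)$ is supported in $K$, then
$D\varphi\in L^p(\mu)$ vanishes outside $Q$. Therefore
$\E(u_n,\varphi)\to\E(u,\varphi)$. Moreover, a.e.\ in $K$ we have
$0\leq g_n(u_n)\leq\sigma_K^{-\gamma}$ and $g_n(u_n)\to u^{-\gamma}$. Thus
$fu^{-\gamma}\in L^1(K)$, and by dominated convergence the right-hand side of
\eqref{Pn} tends to $\int_\Omega fu^{-\gamma}\varphi\,dx$.
\end{proof}

\subsection{The case $0<\gamma\leq1$}
Here $q=1$ and $\frac1m+\frac{1-\gamma}{p^*_s}=1$. In particular $m\geq1$, so
$f\in L^1(\Omega)$. Taking $\varphi=u_n$ in \eqref{Pn}, and using the
inequalities of H\"older and Sobolev, we find
\[
[u_n]^p\leq\int_\Omega f\,u_n^{1-\gamma}\,dx
\leq C\|f\|_{L^m(\Omega)}[u_n]^{1-\gamma}.
\]
Since $1-\gamma<p$, the sequence $\{[u_n]\}$ is bounded and Lemma~\ref{lem:lim}
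applies.

\subsection{The case $\gamma>1$}
Now $p(q-1)=\gamma-1$. For $a\geq b\geq0$, H\"older's inequality gives the
well-known estimate (compare \cite[Appendix A]{BP})
\[
(a^q-b^q)^p=q^p\Big(\int_b^at^{q-1}dt\Big)^p
\leq q^p(a-b)^{p-1}\int_b^at^{\gamma-1}dt
=\frac{q^p}{\gamma}(a-b)^{p-1}(a^\gamma-b^\gamma).
\]
Because $u_n$ is bounded, $u_n^\gamma$ is admissible in \eqref{Pn}. As
$t^\gamma g_n(t)\leq1$ for $t\geq0$, we obtain
\[
[u_n^q]^p\leq\frac{q^p}{\gamma}\,\E(u_n,u_n^\gamma)
\leq\frac{q^p}{\gamma}\,\|f\|_{L^1(\Omega)}.
\]
Lemma~\ref{lem:lim} applies again, and Theorem~\ref{thm:ex} is proved.\qed

\section{Proof of the uniqueness results}

In this section $f\geq0$ is any measurable function. We begin with a routine
enlargement of the class of test functions.

\begin{lemma}\label{lem:test}
Let $u$ be a subsolution or a supersolution, and let
$0\leq\phi\in W^{s,p}_{\rm loc}(\Omega)$ be bounded, with compact support in
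$\Omega$. Then $\E(u,\phi)$ converges absolutely, and the inequality satisfied
by $u$ holds with $\phi$ as test function.
\end{lemma}

\begin{proof}
Take a compact neighbourhood $K$ of $\operatorname{supp}\phi$ and an open set
$U$ with $K\subset U\Subset\Omega$. Let $\psi\in W^{s,p}(U)$ vanish outside $K$.
Then $D\psi$ vanishes outside the sets $U\times U$, $K\times U^c$ and
$U^c\times K$, and on the last two $|x-y|$ is bounded away from zero. Hence
$[\psi]\leq C\|\psi\|_{W^{s,p}(U)}$ and, by H\"older's inequality,
\[
\int_{\R^{2N}}|Du|^{p-1}|D\psi|\,d\mu
\leq\|u\|_{W^{s,p}(U)}^{p-1}[\psi]
+C\int_K\Big(u(x)^{p-1}+\int_\Omega u^{p-1}dy\Big)|\psi(x)|\,dx
\leq C'\|\psi\|_{W^{s,p}(U)},
\]
with $C'$ independent of $\psi$. In particular $\phi\in W^{s,p}(\R^N)$. Its
mollifications are nonnegative, uniformly bounded and eventually supported in
$K$, and they converge to $\phi$ a.e.\ and in $W^{s,p}(\R^N)$. Use them as test
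functions. The left-hand side of \eqref{weak} converges by the estimate above,
and the right-hand side by dominated convergence.
\end{proof}

The following comparison principle contains \cite[Theorem 4.2]{CMSS}. No
boundary condition is imposed on $v$.

\begin{theorem}[Comparison]\label{thm:comp}
Let $u$ be a subsolution of \eqref{prob} with $u=0$ on $\partial\Omega$, and let
$v$ be a supersolution. Then $u\leq v$ a.e.
\end{theorem}

\begin{proof}
Fix $\e>0$ and let $w:=(u-\e)^+\in\W$. Choose $\varphi_j\in C^\infty_c(\Omega)$
converging to $w$ in $\W$ and a.e., and set
\[
z_j:=\min\{w,\varphi_j\},\qquad \phi_j:=(z_j-v)^+ .
\]
Since $w-z_j=(w-\varphi_j)^+$, we have $[w-z_j]\leq[w-\varphi_j]\to0$. Since
$0\leq\phi_j\leq\varphi_j^+$, Lemma~\ref{lem:test} applies to $\phi_j$. Where
$\phi_j>0$ we have $w>v\geq0$, hence $u>v+\e$ and
$fu^{-\gamma}\leq fv^{-\gamma}$. Subtracting the inequalities for $u$ and $v$
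therefore gives
\begin{equation}\label{neg}
\int_{\R^{2N}}H_j\,d\mu\leq0,\qquad\text{where }
H_j:=\big(J(Du)-J(Dv)\big)D\phi_j .
\end{equation}
We claim that
\begin{equation}\label{key}
-H_j\leq R_j:=\big(J(Dz_j)-J(Dw)\big)(Dz_j-Dw)\qquad\text{in $\R^{2N}$}.
\end{equation}
Both sides are symmetric in $(x,y)$, and $R_j\geq0$. So we need only consider
points where $D\phi_j>0$ and $Du<Dv$. At such a point $\phi_j(x)>0$, so that
$w(x)=u(x)-\e$, while $w(y)\geq u(y)-\e$. Hence $Dw\leq Du$. Also
$0<D\phi_j\leq Dz_j-Dv$ by \eqref{plus}. Altogether,
\[
Dw\leq Du<Dv<Dz_j\qquad\text{and}\qquad 0<D\phi_j\leq Dz_j-Dw,
\]
and \eqref{key} follows because $J$ is increasing.

On $\Omega\times\Omega^c$ we have
$H_j=\big(u(x)^{p-1}-v(x)^{p-1}\big)\phi_j(x)\geq0$. We keep this part of the
integral in \eqref{neg} and estimate the rest by \eqref{key}. With H\"older's
inequality, this yields
\[
\int_{\Omega\times\Omega^c}H_j\,d\mu\leq\int_{\R^{2N}}R_j\,d\mu
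\leq\big([z_j]^{p-1}+[w]^{p-1}\big)[z_j-w]\longrightarrow0 .
\]
By Fatou's lemma, $(u^{p-1}-v^{p-1})(w-v)^+=0$ a.e.\ in $\Omega$. The first
factor is positive wherever the second is, so $w\leq v$ a.e. Thus $u\leq v+\e$
a.e.\ for every $\e>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:un}]
By Proposition~\ref{prop:bdry}, any two such solutions vanish on
$\partial\Omega$ in the sense of Definition~\ref{def:bdry}. Each is both a
subsolution and a supersolution, so Theorem~\ref{thm:comp} applies in both
directions.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sym}]
If $T$ is such an isometry, then $u\circ T$ is a weak solution satisfying the
same boundary condition as $u$. Hence $u\circ T=u$ by Theorem~\ref{thm:un}.
\end{proof}

\begin{remark}
The proof of Theorem~\ref{thm:comp} uses no global integrability of $f$. It
therefore covers weights comparable to
$\operatorname{dist}(x,\partial\Omega)^{-\beta}$ for every $\beta\geq0$. For such
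weights, uniqueness is obtained in \cite{AGW} when $\beta<1+s-1/p$.
\end{remark}

\end{document}
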